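\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Riemannian manifolds without shearfree congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

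\begin{abstract}
A real analytic Riemannian 3-manifold locally carries many shearfree congruences (conformal foliations by curves). We show that a generic smooth one carries none on any open set, even if the tangent field is only required to be Lipschitz. More generally, in every dimension $n\geq 3$ a generic smooth metric has no local conformal foliation of codimension two, and its complex eikonal equation has only constant local solutions of class $C^{1,1}$. The proof uses the CR structure of a congruence, whose Levi form is the twist. We also obtain metrics with exactly one shearfree congruence, and twistor CR manifolds with no nonconstant local CR function.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the local existence of \emph{shearfree congruences} in a given Riemannian 3-manifold, and of their analogues in dimension $n>3$, the \emph{conformal foliations of codimension two}. A smooth foliation of this kind consists locally of the level sets of a complex function $\phi$ satisfying the \emph{complex eikonal equation}
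\begin{equation}\label{eik}
g^{ij}\,\partial_i\phi\,\partial_j\phi=0
\end{equation}
with $\der\phi\neq0$. On a surface, (\ref{eik}) is the equation for isothermal coordinates. Gauss solved it for analytic metrics, and Korn and Lichtenstein for smooth ones. In every dimension it is a determined system, and the Cauchy--Kovalevskaya theorem solves it when $g$ is analytic. The problem is whether analyticity can be dropped when $n\geq3$. For another determined problem on 3-manifolds, the existence of orthogonal coordinates, DeTurck and Yang showed that it can \cite{DY}.

Here the answer is \emph{negative}. On any manifold of dimension $n\geq3$, a \emph{generic} smooth metric has no conformal foliation of codimension two on any open set, even with a tangent distribution that is merely Lipschitz (Theorem \ref{main}). All local $C^{1,1}$ solutions of (\ref{eik}) are then constant. No pointwise curvature condition accounts for this, since every finite jet of a metric is the jet of an analytic one.

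For the Euclidean metric these foliations are well understood through twistor theory; see Baird and Wood \cite{BW}, Nurowski \cite{Nu}, and Baird and Eastwood \cite{BE}. To our knowledge no smooth metric without local solutions was known. The closest negative results exclude stronger structures. LeBrun \cite{LeB} proved that the twistor CR manifold of a conformal 3-manifold is locally embeddable only if it is analytic. This rules out a full system of CR functions, but it does not rule out an individual congruence. Liimatainen and Salo \cite{LS} proved that a generic metric has no limiting Carleman weight. Such a weight makes the metric locally conformal to a product with a line \cite{DKSU}, and so gives a very special solution of (\ref{eik}).

Our starting point is the idea of Hill and Nurowski \cite{HN} that a congruence in three dimensions is a \emph{CR manifold with a preferred splitting}. In their description the twist is the Levi form, and the shear vanishes when a certain complex 1-form satisfies $\der\mu\wedge\mu=0$. This equation does not involve the metric, which enters only through the algebraic condition that $\mu$ be null. We therefore fix a compact family of solutions $\mu$ and ask which metrics make one of them null. As in \cite{HN}, the discussion branches according to the twist. Vanishing twist produces umbilical surfaces, which a count of jets excludes. Nonvanishing twist, for an analytic metric, produces a CR function with a peak, and this leads to an integral condition on all nearby metrics.

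Testing an equation against the exponential of a peak function, and then applying Baire's theorem, is the method of Lewy \cite{Le} and H\"ormander \cite{Ho} for \emph{linear} equations. Perturbations supported in small sets were used to destroy CR functions by Nirenberg \cite{Ni}, by Jacobowitz and Treves \cite{JT}, and recently by Curry \cite{Cu}. Holomorphic first integrals of the characteristic system have been applied to nonlinear complex equations in \cite{BGT,Me}. The difficulty in our problem is that solutions for nearby metrics need not converge at any controlled rate, so that nonsolvability of the linearized equation is not enough. We overcome it with an \emph{exact} identity, (\ref{exact}) below, which has no quadratic error term.

There are two applications. In Section \ref{app1} we show that every analytic shearfree congruence structure is the \emph{only} shearfree congruence of a generic metric adapted to it. In Section \ref{app2} we show that a generic twistor CR manifold has \emph{no} nonconstant local CR function.

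Manifolds are second countable, and metrics are Riemannian and $C^\infty$. The space of metrics carries the topology of $C^\infty$ convergence on compact sets. It is a Baire space, and \emph{generic} means belonging to a countable intersection of open dense sets. We write $g(\cdot,\cdot)$ for the complex bilinear product of vectors or of covectors, and $g^{-1}$ for the inverse metric. Repeated indices are summed. Throughout, $n\geq 3$.

\section{Classical conformal foliations}\label{classical}

A foliation of $(M,g)$ with tangent distribution $\cV$ is \emph{conformal} if, for each section $W$ of $\cV$, the restriction of $\mathcal L_Wg$ to $H=\cV^\perp$ is a multiple of $g|_H$. For a congruence of curves this says that the shear vanishes.

Let $\cV$ be any distribution of codimension two. Locally it is the real kernel of a complex 1-form $\mu$ whose real and imaginary parts are orthogonal and of equal nonzero length. In other words,
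\[
\mu\neq0,\qquad g(\mu,\mu)=0.
\]
Conversely, every such $\mu$ defines a distribution $\cV$. Put $L=\mu^\sharp$. Then $L$ and $\bar L$ span $\C H$, and the complex kernel of $\mu$ is $\C\cV\oplus\C L$. Since $L$ is null,
\begin{equation}\label{contr}
\der\mu(L,\cdot)=\nabla_L\mu .
\end{equation}
Hence for sections $W,W'$ of $\cV$ we have
\begin{equation}\label{shear}
\begin{aligned}
\der\mu(W,W')&=-\mu([W,W']),\\
\der\mu(L,W)&=g(\nabla_LL,W)=-\tfrac12(\mathcal L_Wg)(L,L).
\end{aligned}
\end{equation}
A real symmetric form on $H$ vanishes on $(L,L)$ exactly when it is a multiple of $g|_H$. Therefore $\cV$ is tangent to a conformal foliation if and only if $\der\mu$ vanishes on the complex kernel of $\mu$, that is, $\der\mu\wedge\mu=0$.

For $n=3$, let $\lambda$ be a real 1-form with kernel $H$. The pair $(\lambda,\mu)$, up to rescaling of each form, is an \emph{oriented congruence structure} in the sense of \cite{HN}. Its twist is measured by $\der\lambda\wedge\lambda$ and its shear by $\der\mu\wedge\mu$.

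\section{Shearfree forms}

We work with the following class of solutions. It covers all conformal foliations of codimension two and class $C^2$.

\begin{definition}
A \emph{shearfree form} on a nonempty open subset of $(M,g)$ is a nowhere vanishing, locally Lipschitz, complex 1-form $\mu$ such that
\begin{itemize}
\item[(i)] $g(\mu,\mu)=0$,
\item[(ii)] $\der\mu\wedge\mu=0$ almost everywhere.
\end{itemize}
A point is \emph{regular} if $\mu$ is differentiable there and satisfies $\der\mu\wedge\mu=0$ there. The \emph{twist} at a regular point is the $\cV$-component of the real vector $i[L,\bar L]$.
\end{definition}

By Rademacher's theorem almost every point is regular. Frames of $\cV$ and $H$ can be chosen as smooth functions of the point and of the value of $\mu$, so (\ref{shear}) holds at regular points. Conditions (i) and (ii) are preserved when $\mu$ is multiplied by a nonvanishing locally Lipschitz function. Where this function is differentiable, the twist is multiplied by its squared modulus.

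Let $D\subset\R^n$ be a closed ball, $V$ a coordinate vector field, and $C>0$. Denote by
\[
\cK=\cK(D,V,C)
\]
the set of complex 1-forms $\mu$ on $D$ whose coefficients have modulus and Lipschitz constant at most $C$, and which satisfy
\[
\mu(V)=1,\qquad \der\mu\wedge\mu=0\ \text{ almost everywhere}.
\]
No metric is involved here. By the Arzel\`a--Ascoli theorem, any sequence in $\cK$ has a uniformly convergent subsequence $\mu_k\to\mu$. Then $\der\mu_k\to\der\mu$ weakly$^*$ in $L^\infty$, so $\der\mu\wedge\mu=0$. This proves the following lemma.

\begin{lemma}\label{compact}
The set $\cK$ is compact in the topology of uniform convergence. Consequently the metrics for which some element of $\cK$ is null on $D$ form a closed set.
\end{lemma}

\section{Elements of jet counting}\label{jets}

We recall an elementary case of Thom's transversality theorem, in a form that preserves analyticity. Let $U\subset\R^n$ be open. Let $J^k$ be the space of $k$-jets of maps $U\to\R^l$, and $\cP_k$ the space of polynomial maps $\R^n\to\R^l$ of degree at most $k$. Call a subset of $J^k$ \emph{thin} if it is covered by countably many smooth images of manifolds of dimension less than $\dim\cP_k$.

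For a smooth map $G:U\to\R^l$, the map $(x,P)\mapsto j^k_x(G+P)$ is a diffeomorphism $U\times\cP_k\to J^k$. Under this identification, a thin set projects to a set of measure zero in $\cP_k$. This gives the next lemma.

\begin{lemma}\label{thin}
Given a thin set and a smooth map $G$, for almost every $P\in\cP_k$ no $k$-jet of $G+P$ lies in that set.
\end{lemma}

Thin sets will arise as follows. Consider $m$ smooth equations $\Phi(j,z)=0$ on an open subset of $J^k\times\R^d$, where $\Phi$ is a submersion. Their solutions form a manifold of dimension $n+\dim\cP_k+d-m$. Thus the jets $j$ that solve them for some $z$ form a thin set whenever
\begin{equation}\label{count}
m>n+d.
\end{equation}

\section{Vanishing twist}

A surface in $(M,g)$ is \emph{umbilical} if the trace-free part of its vector valued second fundamental form $\II$ vanishes identically.

\subsection{Umbilical leaves}

\begin{proposition}\label{leaf}
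If the twist of a shearfree form vanishes almost everywhere, then its domain contains a smooth umbilical surface tangent to $H$.
\end{proposition}

\begin{proof}
We first integrate $H$. This is the Lipschitz Frobenius theorem (compare \cite{Si}), and we include the argument. In suitable local coordinates $(s,t,x^3,\dots,x^n)$, the distribution $H$ is spanned by Lipschitz fields
\[
X_1=\partial_s+X_1^b\partial_b,\qquad X_2=\partial_t+X_2^b\partial_b\qquad(b\geq3).
\]
Their bracket lies in $H$ almost everywhere and has no $\partial_s$ or $\partial_t$ component. So it vanishes almost everywhere.

Let $X_A^\epsilon$, $A=1,2$, be mollifications of these fields. They converge uniformly, and their first derivatives converge boundedly almost everywhere. Hence $[X_1^\epsilon,X_2^\epsilon]\to0$ in $L^1$. On a small cube put
\[
\Psi^\epsilon(s,t,q)=\exp(sX_1^\epsilon)\exp(tX_2^\epsilon)(0,0,q).
\]
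These maps preserve $s$ and $t$, and are inverted by the backward flows. By Gronwall's inequality they are uniformly bi-Lipschitz and converge uniformly to a bi-Lipschitz map $\Psi$. We have $\partial_s\Psi^\epsilon=X_1^\epsilon(\Psi^\epsilon)$. The difference $R=\partial_t\Psi^\epsilon-X_2^\epsilon(\Psi^\epsilon)$ vanishes for $s=0$ and satisfies
\[
\partial_sR=DX_1^\epsilon(\Psi^\epsilon)R-[X_1^\epsilon,X_2^\epsilon](\Psi^\epsilon).
\]
Thus $R\to0$ in $L^1$. It follows that $\partial_s\Psi=X_1(\Psi)$ and $\partial_t\Psi=X_2(\Psi)$ as distributions, and then classically, because the right hand sides are continuous.

For each $q$ we obtain a surface tangent to $H$, which is the graph of a $C^{1,1}$ function $h(s,t)\in\R^{n-2}$. Since $\Psi$ is bi-Lipschitz, Fubini's theorem lets us choose $q$ so that almost every point of this surface is regular. At such points (\ref{shear}) gives $\II(L,L)=0$. Identifying the normal space with the span of the $\partial_b$, we can write this as
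\begin{equation}\label{umb}
\partial_A\partial_Bh=\gamma_{AB}\,\kappa+R_{AB}.
\end{equation}
Here $\partial_1=\partial_s$, $\partial_2=\partial_t$, the function $\kappa$ is bounded and measurable, and the induced metric $\gamma_{AB}$ and the terms $R_{AB}$ are smooth functions of $(s,t,h,Dh)$.

It remains to see that $h$ is smooth. Equality of mixed derivatives in (\ref{umb}) gives
\[
\gamma_{A1}\partial_2\kappa-\gamma_{A2}\partial_1\kappa
=(\partial_1\gamma_{A2}-\partial_2\gamma_{A1})\kappa+\partial_1R_{A2}-\partial_2R_{A1}.
\]
This holds in the Sobolev space $W^{-1,2}_{\rm loc}$, on which Lipschitz functions act by multiplication. Invert $\gamma_{AB}$, and use (\ref{umb}) to eliminate the second derivatives of $h$ on the right. Then all first derivatives of the bounded function $(h,Dh,\kappa)$ are smooth functions of $(s,t,h,Dh,\kappa)$. So this function is Lipschitz, and by induction smooth.
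\end{proof}

\subsection{Metrics without umbilical surfaces}\label{noumb}

Generic metrics are known to have no totally geodesic surfaces \cite{MW,LP}. We need the umbilical analogue, for analytic metrics.

After a permutation of the coordinates, a surface in $U\subset\R^n$ is locally a graph $x^b=h^b(x^1,x^2)$, $b\geq3$. It is umbilical when the $2(n-2)$ components of
\[
\II_{12}-\frac{\gamma_{12}}{\gamma_{11}}\II_{11},\qquad
\II_{22}-\frac{\gamma_{22}}{\gamma_{11}}\II_{11}
\]
vanish. The vanishing of their 5-jets at a point of the surface is a system of $m=42(n-2)$ equations. It involves the 6-jet of $g$ and the $d=35(n-2)$ derivatives of $h$ of orders $1$ to $7$.

These equations define a submersion. Indeed, consider the variations
\[
\dot g=(x^b-h^b)\,T_{bAB}(x^1,x^2)\,\der x^A\der x^B .
\]
They leave $g$ unchanged along the surface. For a normal vector $\nu$, they change $g(\II_{AB},\nu)$ by $-\frac12\nu(x^b-h^b)\,T_{bAB}$. The forms $\der(x^b-h^b)$ span the conormal bundle, so the variation of $\II$ is arbitrary.

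Since $7(n-2)>n$, inequality (\ref{count}) holds. Hence the 6-jets of metrics at points of umbilical surfaces form a thin set. Polynomial approximation and Lemma \ref{thin} now give the following.

\begin{proposition}\label{poly}
Every metric on a closed ball in $\R^n$ is a $C^\infty$ limit of metrics with polynomial coefficients which have no umbilical surface in the interior of the ball.
\end{proposition}

\section{Nonvanishing twist}

In this section $\cK=\cK(D,V,C)$ is fixed, and $g$ is a \emph{real analytic} metric near $D$. We put
\[
\cK_0=\{\mu\in\cK:\ g(\mu,\mu)=0\}.
\]
In the first three subsections we fix $\mu\in\cK_0$ and a regular interior point $o$ at which its twist is not zero.

Choose normal coordinates $x^1,\dots,x^n$ centred at $o$ such that
\[
\mu(o)=\ell\,\der\zeta,\qquad \zeta=x^2+it,\qquad t=x^1,
\]
with a constant $\ell>0$. The functions $g^{ij}=\delta^{ij}+O(|x|^2)$ extend holomorphically near $0$. The index $\alpha$ runs over $2,\dots,n$, and $a,b$ run over $3,\dots,n$. We write elements of $\cK$ as $\ell\,\xi_j(x)\der x^j$. For $\mu$ itself, $\xi(0)$ is the covector $\xi^0=(i,1,0,\dots,0)$.

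\subsection{First integrals of the complex null geodesics}

Let $p(x,\xi)=g^{ij}(x)\xi_i\xi_j$. At $(0,\xi^0)\in\C^{2n}$ we have $p=0$ and $\partial p/\partial\xi_1=2i$. So near this point
\[
\xi_1+E(x,\xi_2,\dots,\xi_n)=w(x,\xi)\,p(x,\xi),
\]
with $E$ and $w$ holomorphic and $w(0,\xi^0)=1/(2i)$. The function $E$ is homogeneous of degree one in the $\xi_\alpha$, and
\[
E=-i\varrho+O(|x|^2),\qquad \varrho=(\xi_2^2+\dots+\xi_n^2)^{1/2},
\]
where the root is the one close to $1$.

Consider the holomorphic vector field
\[
X=\partial_t+E_{\xi_\alpha}\partial_{x^\alpha}-E_{x^\alpha}\partial_{\xi_\alpha}.
\]
Let $y^\alpha,\eta_\alpha$ be its first integrals which equal $x^\alpha,\xi_\alpha$ on $t=0$. The form $\omega=\xi_\alpha\der x^\alpha-E\,\der t$ satisfies $\der\omega(X,\cdot)=0$. It also satisfies $\omega(X)=0$, by Euler's identity. Hence $\omega$ is the pullback of its restriction to $t=0$, that is, $\omega=\eta_\alpha\der y^\alpha$. Therefore
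\begin{equation}\label{contact}
\xi_j\,\der x^j=\eta_\alpha\,\der y^\alpha+w\,p\,\der t .
\end{equation}

Along the trajectory of $X$ from a given point to $t=0$, the position stays $O(|x|)$ and the $\xi_\alpha$ change by $O(|x|^2)$. It follows that
\begin{equation}\label{yexp}
y^\alpha=x^\alpha+t\,Y^\alpha,\qquad Y^\alpha=i\,\xi_\alpha/\varrho+O(|x|^2),
\end{equation}
with $Y^\alpha$ holomorphic.

Take an element of $\cK$ for which $\xi(0)$ is close to $\xi^0$. Substituting $\xi=\xi(x)$ turns $y^\alpha,\eta_\alpha,w,p$ into Lipschitz functions of the real variable $x$ near $0$. We keep the same letters for them, and (\ref{contact}) holds almost everywhere.

\subsection{The twist and a peak function}

We first make this substitution for $\mu$ itself. Put $v_a=\xi_a/\xi_2=O(|x|)$. Since $\mu$ is null, $\xi_1/\xi_2=i+O(|x|^2)$. So $\mu$ is a multiple of
\[
\der\zeta+v_a\,\der x^a+O(|x|^2).
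\]
At the regular point $o$ we have $\der v_a\wedge\der x^a\wedge\der\zeta=0$, and hence $\partial_{\bar\zeta}v_a(0)=0$. Thus
\[
v_a=c_a\zeta+c_{ab}x^b+o(|x|)
\]
with complex constants $c_a,c_{ab}$. The vector field dual to this multiple of $\mu$ is $L=2\partial_{\bar\zeta}+v_a\partial_a+O(|x|^2)$, and
\[
i[L,\bar L](0)=4\,(\im c_a)\,\partial_a .
\]
The twist is not zero. So after renumbering $x^3,\dots,x^n$, and changing the sign of $x^3$ if necessary, we have $\im c_3>0$.

Using $it=\frac12(\zeta-\bar\zeta)$ in (\ref{yexp}), we find
\[
y^2=\zeta+O(|x|^3),\qquad
y^a=x^a+\tfrac12c_a(\zeta^2-|\zeta|^2)+it\,c_{ab}x^b+o(|x|^2).
\]
For a constant $N>0$ define the holomorphic polynomial
\[
\psi(y)=-i\Big(y^3-\tfrac12c_3\,(y^2)^2\Big)-N\sum_{a}(y^a)^2 .
\]
Then
\[
\re\psi(y(x))=-\tfrac12(\im c_3)|\zeta|^2+t\,(\re c_{3b})\,x^b-N\sum_a(x^a)^2+o(|x|^2).
\]
Since $|t|\leq|\zeta|$, we can fix $N$ so large that this quadratic form is negative definite. For the form $\mu$ we then have
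\begin{equation}\label{peak}
\re\psi(y(x))<0\qquad\text{for all small }x\neq0 .
\end{equation}

\begin{remark}
For $n=3$ and smooth $\mu$, the map $(y^2,y^3)$ embeds the CR structure of the congruence in $\C^2$. Inequality (\ref{peak}) expresses the strict pseudoconvexity that comes from the twist.
\end{remark}

\subsection{An exact identity for nearby forms}

For small $r>0$ let
\[
B=\{|x|\leq r\},\qquad \Sigma=\{r/2\leq|x|\leq r\}.
\]
Consider \emph{any} $\tilde\mu\in\cK$ with $|\xi(0)-\xi^0|<r$. We do not assume that it is null. On $B$ we have $\xi-\xi^0=O(r)$. Here and below, the implied constants are independent of $r$ and $\tilde\mu$.

Put $u_a=\eta_a/\eta_2$ and $\varepsilon=wp/\eta_2$. By (\ref{contact}), the Lipschitz form $\hat\mu=\tilde\mu/(\ell\eta_2)$ equals
\[
\hat\mu=\der y^2+u_a\,\der y^a+\varepsilon\,\der t .
\]
The first derivatives of $\xi(x)$ are bounded, and by (\ref{yexp}) they enter $\der y^\alpha$ with a factor $t$. So almost everywhere on $B$,
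\begin{equation}\label{approx}
\begin{gathered}
\der y^2=\der\zeta+O(r),\qquad \der y^a=\der x^a+O(r),\\
u_a=O(r),\qquad \der u_a=O(1),\qquad
\varepsilon=\frac{1+O(r)}{2i\ell^2}\;g(\tilde\mu,\tilde\mu).
\end{gathered}
\end{equation}
In particular, for small $r$ the maps $y:B\to\C^{n-1}$ are injective and uniformly Lipschitz. They all satisfy $y(o)=0$.

For Lipschitz functions $f_0,\dots,f_k$, the rule
\[
\der(f_0\,\der f_1\wedge\dots\wedge\der f_k)=\der f_0\wedge\der f_1\wedge\dots\wedge\der f_k
\]
holds in the sense of distributions, by mollification and dominated convergence. This justifies the following calculation. Write
\[
u=u_3,\qquad \pi=\der y^2+u\,\der y^3,\qquad \sigma=\der y^4\wedge\dots\wedge\der y^n,
\]
with $\sigma=1$ if $n=3$. The equation $\der\hat\mu\wedge\hat\mu\wedge\sigma=0$ reads
\begin{equation}\label{integr}
\big(\der u\wedge\der y^3\wedge\der y^2+\der\varepsilon\wedge\der t\wedge\pi
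+\varepsilon\,\der t\wedge\der u\wedge\der y^3\big)\wedge\sigma=0 .
\end{equation}

Let $F$ be an entire function of $y$, with partial derivatives $F_\alpha$, and set
\[
\Theta=F(y)\,\big(u\,\der y^3\wedge\der y^2+\varepsilon\,\der t\wedge\pi\big)\wedge\sigma .
\]
Because $F$ is holomorphic,
\begin{gather*}
\der F\wedge\der y^3\wedge\der y^2\wedge\sigma=0,\\
\der F\wedge\der t\wedge\pi\wedge\sigma=(F_3-uF_2)\,\der t\wedge\der y^2\wedge\der y^3\wedge\sigma .
\end{gather*}
Together with (\ref{integr}), this gives
\begin{equation}\label{exact}
\der\Theta=\varepsilon\;\der t\wedge\big((F_3-uF_2)\,\der y^2-2F\,\der u\big)\wedge\der y^3\wedge\sigma .
\end{equation}
The right hand side vanishes wherever $\tilde\mu$ is null.

Now take
\[
F=\e^{\tau\psi_\theta},\qquad \psi_\theta(y)=\psi(y)+\theta_\alpha y^\alpha,
\]
where $\tau\geq1$, $\theta\in\C^{n-1}$ and $|\theta|<r$. On $B$ we have $F_3-uF_2=\tau(-i+O(r))F$. So by (\ref{approx}),
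\[
\der\Theta=-\frac{\tau}{2\ell^2}\,g(\tilde\mu,\tilde\mu)\,\e^{\tau\psi_\theta(y)}\,J\;\der x^1\wedge\dots\wedge\der x^n,
\qquad J=1+O(r)+O(\tau^{-1}).
\]

Fix $r$ small enough for all of the above, and so that $B$ lies in the interior of $D$, the term $O(r)$ in $J$ has modulus at most $\frac14$, and (\ref{peak}) holds on $B\setminus\{o\}$. Choose a smooth cutoff $0\leq\beta\leq1$, supported in the interior of $B$ and equal to $1$ for $|x|\leq r/2$. Then
\[
\int\beta\,\der\Theta=-\int\der\beta\wedge\Theta ,
\]
and the last integrand is supported in $\Sigma$ and is $O(|F|)$. Finally, let $\cN$ be the set of $\tilde\mu\in\cK$ such that $|\xi(0)-\xi^0|<r$ and $\re\psi(y)<0$ on $\Sigma$. It is open in $\cK$, and it contains $\mu$ by (\ref{peak}). We have established the following estimate.

\begin{lemma}\label{est}
There are constants $C_1,\tau_0$ such that, for all $\tilde\mu\in\cN$, $|\theta|<r$ and $\tau\geq\tau_0$,
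\begin{equation}\label{moment}
\Big|\int_B\beta\,g(\tilde\mu,\tilde\mu)\,\e^{\tau\psi_\theta(y)}\,J\,\der x\Big|
\leq C_1\max_\Sigma\,\e^{\tau\re\psi_\theta(y)} .
\end{equation}
Here $y$ is the map defined by $\tilde\mu$, and $J$ is a measurable function, depending on $\tilde\mu,\theta,\tau$, with $|J-1|\leq\frac12$.
\end{lemma}

\subsection{Removing all twisting forms at once}

The right hand side of (\ref{moment}) decays exponentially in $\tau$. A narrow bump can be small in $C^\infty$ and still be too large for this bound.

\begin{proposition}\label{key}
Let $g$ be real analytic near $D$. Suppose that every $\mu\in\cK_0$ has nonzero twist at some regular interior point of $D$. Then there are smooth functions $f_k\geq0$, compactly supported in the interior of $D$ and tending to zero in $C^\infty$, such that for large $k$ no element of $\cK$ is null for the metric $g_k$ defined by
\[
g_k^{-1}=g^{-1}+f_k\,V\otimes V .
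\]
\end{proposition}

\begin{proof}
The preceding construction attaches to each $\mu\in\cK_0$ a point $o$ and a neighbourhood $\cN$. Finitely many of these neighbourhoods cover the compact set $\cK_0$. Let $S$ be the finite set of the corresponding points. Fix a nonzero function $\chi\geq0$ in $C_c^\infty(\R^n)$. In the original coordinates $z$ of $D$ put, for large $k$,
\[
f_k(z)=\e^{-k}\sum_{o'\in S}\chi\big(k^3(z-o')\big).
\]
These functions tend to zero in $C^\infty$.

Suppose that for infinitely many $k$ some $\mu_k\in\cK$ is null for $g_k$. Since $\mu_k(V)=1$, this means
\begin{equation}\label{minusf}
g(\mu_k,\mu_k)=-f_k .
\end{equation}
Passing to a subsequence, we have $\mu_k\to\mu_\infty\in\cK_0$. The limit lies in one of the chosen neighbourhoods $\cN$, and so does $\mu_k$ for large $k$. We use the point $o\in S$ and the other data belonging to this $\cN$. Let $y_k$ and $y_\infty$ be the maps defined by $\mu_k$ and $\mu_\infty$. Then $y_k\to y_\infty$ uniformly on $B$.

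Choose $\theta$, with $|\theta|<r$, such that $\re\psi_\theta(y_\infty)$ is negative on $\Sigma$ and takes distinct values at the points of $S\cap B$. The first condition holds for all small $\theta$. The second excludes only finitely many real hyperplanes, because $y_\infty$ is injective. Let $o_*$ be the point of $S\cap B$ where the value is largest. The value at $o$ is zero, so the value at $o_*$ is nonnegative. Hence $o_*\notin\Sigma$, and $\beta=1$ near $o_*$.

Put
\[
\Lambda_k(x)=\psi_\theta(y_k(x))-\psi_\theta(y_k(o_*)).
\]
For large $k$, the bumps of $f_k$ centred outside $B$ do not meet $B$. By uniform convergence, there is $\delta>0$ such that, for large $k$, we have $\re\Lambda_k\leq-\delta$ on $\Sigma$ and on the part in $B$ of every bump other than the one at $o_*$. On the bump at $o_*$, the uniform Lipschitz bound gives $\Lambda_k=O(k^{-3})$.

Apply (\ref{moment}) to $\mu_k$ with $\tau=k^2$, insert (\ref{minusf}), and divide by $|\e^{\tau\psi_\theta(y_k(o_*))}|$. The right hand side and the contributions of the other bumps are $O(\e^{-\delta k^2})$. On the bump at $o_*$ we have $\e^{\tau\Lambda_k}=1+O(k^{-1})$, so $\re(\e^{\tau\Lambda_k}J)\geq\frac14$ for large $k$. The integral of that bump is at least a positive constant times $\e^{-k}k^{-3n}$. We conclude that
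\[
\e^{-k}k^{-3n}=O(\e^{-\delta k^2})
\]
along the subsequence, which is false.
\end{proof}

\section{Generic metrics}

\subsection{Codimension two}

We now put the two branches together.

\begin{theorem}\label{main}
Let $M$ be a smooth manifold of dimension $n\geq3$. A generic metric on $M$ admits no shearfree form on any open set. In particular, for such a metric:
\begin{itemize}
\item[(i)] no open set carries a conformal foliation of codimension two with Lipschitz tangent distribution; for $n=3$, there is no local shearfree congruence;
\item[(ii)] every solution of $(\ref{eik})$ with locally Lipschitz first derivatives, on any connected open set, is constant.
\end{itemize}
\end{theorem}

\begin{proof}
Take a countable atlas. In each chart consider all closed balls $D$ with rational centre and radius, all coordinate fields $V$, and all positive integers $C$. Let $\cF(D,V,C)$ be the set of metrics on $M$ for which some element of $\cK(D,V,C)$ is null. It is closed by Lemma \ref{compact}. If a metric has a shearfree form $\mu$, then $\mu/\mu(V)\in\cK(D,V,C)$ for one of these countably many triples. So it suffices to show that each $\cF(D,V,C)$ has empty interior.

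Let $\mathcal U$ be a nonempty open set of metrics. Apply Proposition \ref{poly} to an element of $\mathcal U$ on a ball slightly larger than $D$, and patch with a fixed cutoff. This gives $g\in\mathcal U$ which is analytic near $D$ and has no umbilical surface there. By Proposition \ref{leaf}, every element of $\cK_0$ has nonzero twist at some regular interior point. For large $k$, the metrics $g_k$ of Proposition \ref{key} lie in $\mathcal U$ but not in $\cF(D,V,C)$.

Statement (i) follows from Section \ref{classical}. For (ii), observe that $\der\phi$ is a shearfree form on the set where it does not vanish.
\end{proof}

\begin{remark}
In (ii), the class $C^{1,1}$ cannot be replaced by $C^{0,1}$. By a theorem of Gromov \cite[Section 2.4.11]{Gr}, every Riemannian $n$-manifold has a Lipschitz map to $\R^n$ whose differential is an isometry almost everywhere. Two components of this map give a nonconstant solution of (\ref{eik}) almost everywhere. We do not know whether (ii) holds for $C^1$ solutions.
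\end{remark}

\subsection{The other codimensions}

Every foliation of codimension one is conformal. In codimension $3\leq q\leq n-1$ the problem is overdetermined, and a routine count settles it. A smooth conformal foliation of this codimension is locally given by a submersion $\phi$ to $\R^q$ such that
\[
g(\der\phi^A,\der\phi^B)=g(\der\phi^1,\der\phi^1)\,\gamma^{AB}(\phi),
\qquad A\leq B,\quad (A,B)\neq(1,1),
\]
for some functions $\gamma^{AB}$ of $q$ variables. Taken to order $k$ at a point, these are $m$ equations on the $k$-jet of $g$ and on $d$ derivatives of $\phi$ and $\gamma$, where
\[
m=\Big(\frac{q(q+1)}2-1\Big)\binom{n+k}{n},\qquad
d\leq q\binom{n+k+1}{n}+q^2\binom{q+k}{q}.
\]
They define a submersion, since in coordinates extending $\phi$ the left hand sides are independent components of $g^{-1}$. As $\frac12q(q+1)-1>q$ and $q<n$, inequality (\ref{count}) holds for large $k$.

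The resulting thin set is covered by countably many compact thin sets. By Lemma \ref{thin} and a cutoff, the metrics avoiding any one of these form an open dense set. Together with Theorem \ref{main}, this proves the following.

\begin{corollary}
A generic metric on an $n$-manifold has no smooth conformal foliation of any codimension $2\leq q\leq n-1$ on any open set.
\end{corollary}

\section{Application 1: Metrics with exactly one shearfree congruence}\label{app1}

Let $(M,[\lambda,\mu])$ be an oriented congruence structure on a 3-manifold, represented by \emph{real analytic} forms. Thus $\lambda$ is real, $\mu$ is complex, and $\lambda\wedge\mu\wedge\bar\mu\neq0$. The congruence is tangent to the real kernel $\cV$ of $\mu$. Following \cite{HN}, the \emph{adapted} metrics are
\begin{equation}\label{adapted}
g=\e^{2h_1}\lambda^2+2\e^{2h_2}\mu\bar\mu,\qquad h_1,h_2\in C^\infty(M,\R).
\end{equation}
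They are parametrized by a Fr\'echet space, so we may speak of a generic adapted metric.

Choose analytic local coordinates in which $V=\partial_3$ spans $\cV$. Let $Z$ be the vector field dual to $\mu$ in the coframe $(\lambda,\mu,\bar\mu)$. Then (\ref{adapted}) is conformal to the metric $g_f$ given by
\[
g_f^{-1}=Z\otimes\bar Z+\bar Z\otimes Z+f\,V\otimes V,\qquad f=\e^{2h_2-2h_1}\lambda(V)^{-2}.
\]
So the perturbations of Proposition \ref{key} stay within this class. It remains to repeat the count of Section \ref{noumb} with the single function $f$.

Consider a surface which is nowhere orthogonal to $V$. Choose an orthonormal frame $e_1,e_2,\nu$ along it, with $\nu$ normal and
\[
V=v_1e_1+v_3\nu,\qquad v_1>0.
\]
Regard $\II$ as scalar valued by means of $\nu$. The surface is umbilical when
\[
\mathcal E_1=\II(e_1,e_1)-\II(e_2,e_2)\qquad\text{and}\qquad\mathcal E_2=\II(e_1,e_2)
\]
vanish. A variation of $f$ gives $\dot g=\varphi\,V^\flat\otimes V^\flat$ with $\varphi$ arbitrary. The variation of the frame is algebraic in $\varphi$. The formula for the variation of the Levi-Civita connection therefore yields
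\[
\dot{\mathcal E}_1=-\tfrac12v_1^2\,\nu(\varphi)+v_1v_3\,e_1(\varphi)+b_1\varphi,\qquad
\dot{\mathcal E}_2=\tfrac12v_1v_3\,e_2(\varphi)+b_2\varphi,
\]
with smooth functions $b_1,b_2$. Some open piece of the surface falls under one of two cases.

\begin{itemize}
\item \emph{$V$ is transverse to the piece.} Then the piece is a graph over $(x^1,x^2)$, and $v_3\neq0$. We can prescribe $\dot{\mathcal E}_2$ by solving an ordinary differential equation for $\varphi$ on the surface. We can then prescribe $\dot{\mathcal E}_1$ by choosing $\nu(\varphi)$. So the 5-jets of $\mathcal E_1,\mathcal E_2$ define a submersion with $m=42$ and $d=35$.
\item \emph{$V$ is everywhere tangent to the piece.} Up to interchanging $x^1$ and $x^2$, the piece is then a cylinder $x^2=h(x^1)$. We can still prescribe $\dot{\mathcal E}_1$. So the 5-jet of $\mathcal E_1$ defines a submersion with $m=21$ and $d=7$.
\end{itemize}

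In both cases $m>3+d$. By Lemma \ref{thin}, every positive $f$ on a closed ball can be approximated by polynomials for which $g_f$ has no umbilical surface that is nowhere orthogonal to $V$.

Let $f$ be such a polynomial near $D$, and let $\tilde\mu\in\cK(D,V,C)$ be null for $g_f$. Since $\tilde\mu(V)=1$, the planes $H$ of $\tilde\mu$ are nowhere orthogonal to $V$. By Proposition \ref{leaf}, the twist of $\tilde\mu$ cannot vanish almost everywhere. Hence Proposition \ref{key} applies to the analytic metric $g_f$.

Being null is a conformally invariant condition, and both changes of $f$ can be made by changing $h_1$ alone. As in the proof of Theorem \ref{main}, the adapted metrics in $\cF(D,V,C)$ therefore form a closed nowhere dense subset of the adapted metrics. Countably many such sets contain all adapted metrics having a shearfree form that does not annihilate $\cV$. We arrive at the following theorem.

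\begin{theorem}\label{unique}
Let $(M,[\lambda,\mu])$ be a real analytic oriented congruence structure. For a generic adapted metric, every shearfree form on every open set annihilates $\cV$. In particular, if $\der\mu\wedge\mu=0$, then the given congruence is the only shearfree congruence of this metric, even locally.
\end{theorem}

\begin{example}
Take the Hopf congruence on $S^3$ with its left invariant forms. The round metric is adapted to it. Hence there are metrics arbitrarily $C^\infty$-close to the round one for which the Hopf circles form the only local shearfree congruence.
\end{example}

\section{Application 2: Twistor CR manifolds without CR functions}\label{app2}

Let $(M,g)$ have dimension three, and let
\[
Q=\{[\xi]\in\mathbb P(\C T^*M):\ g(\xi,\xi)=0\}.
\]
This is a 5-manifold fibred over $M$ in conics. LeBrun \cite{LeB} gave it a CR structure with Levi form of signature $(1,1)$. Its $(0,1)$ space at $[\xi]$ is spanned by the $(0,1)$ vectors of the fibre and by the horizontal lift of $\xi^\sharp$ for the Levi-Civita connection.

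Let $F$ be a $C^1$ CR function on an open subset of $Q$. We regard it as a function on the null cone, homogeneous of degree zero. It is holomorphic along the fibres. Write $\partial F$ for its complex linear fibre derivative.

Suppose that $\partial F\neq0$ at some point. The level set of $F$ through that point is then locally the graph of $[\mu]$, where $\mu$ is a nowhere zero null form of class $C^1$. For each vector $X$ on $M$, with horizontal lift $X^h$, the chain rule gives
\[
X^hF+\partial F(\nabla_X\mu)=0 .
\]
This identity extends complex linearly in $X$. For $X=L=\mu^\sharp$ the first term vanishes. The kernel of $\partial F$ on the tangent space of the cone is $\C\mu$, so $\nabla_L\mu\in\C\mu$. By (\ref{contr}), the contraction of $L$ with the 3-form $\der\mu\wedge\mu$ is zero. Hence $\mu$ is a shearfree form.

For the metrics of Theorem \ref{main} this is impossible, so $\partial F\equiv0$. Then $F$ is locally a function on $M$, and $\der F(\xi^\sharp)=0$ for all $[\xi]$ in an open piece of a conic. These vectors span $\C TM$, so $\der F=0$. This proves our last result.

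\begin{theorem}
For a generic metric on a 3-manifold $M$, every $C^1$ CR function on every connected open subset of the twistor CR manifold $Q$ is constant.
\end{theorem}

When $M$ is closed, $Q$ is thus a compact Levi nondegenerate CR 5-manifold which has no nonconstant germ of a CR function at any point.

\begin{thebibliography}{99}

\bibitem{BE} P. Baird and M. Eastwood, \emph{CR geometry and conformal foliations}, Ann. Global Anal. Geom. \textbf{44} (2013), 73--90.

\bibitem{BW} P. Baird and J. C. Wood, \emph{Harmonic morphisms, conformal foliations and shear-free ray congruences}, Bull. Belg. Math. Soc. Simon Stevin \textbf{5} (1998), 549--564.

\bibitem{BGT} M. S. Baouendi, C. Goulaouic and F. Treves, \emph{Uniqueness in certain first-order nonlinear complex Cauchy problems}, Comm. Pure Appl. Math. \textbf{38} (1985), 109--123.

\bibitem{Cu} S. N. Curry, \emph{A smooth counterexample to the Trautman conjecture}, arXiv:2609.03198.

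\bibitem{DY} D. DeTurck and D. Yang, \emph{Existence of elastic deformations with prescribed principal strains and triply orthogonal systems}, Duke Math. J. \textbf{51} (1984), 243--260.

\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, M. Salo and G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. \textbf{178} (2009), 119--171.

\bibitem{Gr} M. Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem{HN} C. D. Hill and P. Nurowski, \emph{Intrinsic geometry of oriented congruences in three dimensions}, J. Geom. Phys. \textbf{59} (2009), 133--172; arXiv:0808.1843.

\bibitem{Ho} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. \textbf{140} (1960), 169--173.

\bibitem{JT} H. Jacobowitz and F. Treves, \emph{Non-realizable CR structures}, Invent. Math. \textbf{66} (1982), 231--249.

\bibitem{LeB} C. LeBrun, \emph{Twistor CR manifolds and three-dimensional conformal geometry}, Trans. Amer. Math. Soc. \textbf{284} (1984), 601--616.

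\bibitem{Le} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. \textbf{66} (1957), 155--158.

\bibitem{LS} T. Liimatainen and M. Salo, \emph{Nowhere conformally homogeneous manifolds and limiting Carleman weights}, Inverse Probl. Imaging \textbf{6} (2012), 523--530.

\bibitem{LP} A. Lytchak and A. Petrunin, \emph{About every convex set in any generic Riemannian manifold}, J. Reine Angew. Math. \textbf{782} (2022), 235--245.

\bibitem{Me} G. M\'etivier, \emph{Uniqueness and approximation of solutions of first order nonlinear equations}, Invent. Math. \textbf{82} (1985), 263--282.

\bibitem{MW} T. Murphy and F. Wilhelm, \emph{Random manifolds have no totally geodesic submanifolds}, Michigan Math. J. \textbf{68} (2019), 323--335.

\bibitem{Ni} L. Nirenberg, \emph{On a question of Hans Lewy}, Russian Math. Surveys \textbf{29} (1974), 251--262.

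\bibitem{Nu} P. Nurowski, \emph{Construction of conjugate functions}, Ann. Global Anal. Geom. \textbf{37} (2010), 321--326.

\bibitem{Si} S. Simi\'c, \emph{Lipschitz distributions and Anosov flows}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1869--1877.

\end{thebibliography}
\end{document}
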